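# AMENABLE GROUPOIDS AND EXCHANGE RINGS

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* Primary 16E50; secondary 16S88, 22A22, 37B05.

*Keywords:* exchange rings, Steinberg algebras, ample groupoids, amenability, crossed products, higher rank graphs.

> We determine when the Steinberg algebra of an amenable Hausdorff ample groupoid is an exchange ring, for all such groupoids whose isotropy is detected by integer valued cocycles. The answer consists of a topological and a measure theoretic freeness condition, together with a lifting condition on $K_0$. It follows that the algebraic crossed product of a free minimal Cantor action of any amenable group is an exchange ring, over any field. Minimality is not needed for torsion-free virtually solvable groups, and for $\mathbb Z^n$ the exchange property is equivalent to freeness. We also determine which row-finite higher rank graphs without sources have an exchange Kumjian–Pask algebra.

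## 1. Introduction.

An element $a$ of a unital ring $A$ is called *suitable* if there is an idempotent $e\in aA$ such that $1-e\in(1-a)A$. By a theorem of Goodearl and Nicholson [22], the rings in which all elements are suitable are precisely Warfield's *exchange rings*. These include the von Neumann regular rings. A unital C\*-algebra is an exchange ring if and only if it has real rank zero [4], so the exchange property is the algebraic counterpart of real rank zero.

Many C\*-algebras of real rank zero come from ample groupoids, and each ample groupoid $G$ also gives rise to an algebra $A_k(G)$ over any field $k$, its Steinberg algebra [25], [10]. The problem addressed here is to decide when $A_k(G)$ is an exchange ring.

For Leavitt path algebras this was solved by Aranda Pino, Pardo and Siles Molina [6], the answer being Condition (K). Beyond graphs, the positive results known to me come from the two extremes of the theory. Purely infinite simple rings are exchange rings by a theorem of Ara [3], and so are the regular Steinberg algebras, which have been described by Steinberg and van Wyk [26].

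Crossed products of Cantor systems by amenable groups typically fall between these extremes. Real rank zero of their C\*-completions is known in many cases, for instance for free minimal actions of $\mathbb Z^n$ by Phillips [24]. However, those proofs produce approximate solutions and then correct them by functional calculus, which is unavailable to us. I know of no earlier answer to the algebraic question even for a minimal homeomorphism of the Cantor set.

Our main result, Theorem (7.2), concerns an amenable Hausdorff ample groupoid $G$ with compact unit space. It asserts that $A_k(G)$ is an exchange ring provided that

* the restriction $G|_F$ is effective for every closed invariant set $F$,
* the isotropy is negligible for every invariant probability measure on a compact open set of units, and
* the map $K_0(A_k(G))\to K_0(A_k(G|_F))$ is onto for every closed invariant set $F$.

In Theorem (8.2) we show that these conditions are also necessary when the isotropy is detected by integer valued cocycles. This covers principal groupoids, actions of $\mathbb Z^n$, and groupoids of higher rank graphs. The third condition is familiar from the extension theorems of Brown and Pedersen [9] and of Ara [2], but here no ideal is assumed in advance to be an exchange ring.

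As in [24], we cut the groupoid into finite pieces at the cost of a small remainder. This remainder cannot be neglected, so we absorb it exactly into a direct summand contained in $aA\cap(1-a)A$. The mechanism is explained in section (2).

To fit the remainder into that summand we need a weak form of dynamical comparison, proved in sections (4) and (5). Comparison was established for groups of subexponential growth by Downarowicz and Zhang [13], and for free actions of elementary amenable groups by Kerr and Naryshkin [17], while it may fail without amenability [8]. I understand that minimal Cantor actions of arbitrary amenable groups have recently been treated by Glasner and Liu, although I have not been able to consult that work. Comparison is only a tool here, and I claim no priority for it. Since we need it for groupoids which are neither minimal nor principal, a full proof is included. The passage in that proof from sinkless orientations to almost balanced ones is borrowed from distributed computing [15], [16].

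Section (6) carries out the cutting, by a uniform clopen version of the Følner set argument of Connes, Feldman and Weiss [12]. The applications to crossed products and Kumjian–Pask algebras [5] are in section (9). For non-minimal systems they use published results on the Farrell–Jones conjecture to verify the condition on $K_0$.

I do not know whether that condition holds for every amenable principal groupoid, and nothing is claimed about non-amenable ones.

## 2. A motivating example.

Let $A=C(X,k)\rtimes\mathbb Z$ be the crossed product of a minimal homeomorphism of the Cantor set, where $C(X,k)$ denotes the locally constant functions. Let $u$ be the unit implementing the action. Looking at the terms of highest and lowest degree, one sees that $1-u$ is neither invertible nor a zero divisor. Hence $A$ is not regular.

Given $a\in A$, put $M=aA$ and $N=(1-a)A$. We wish to write $A$ as the direct sum of a submodule of $M$ and a submodule of $N$. If we delete a few levels from a tall Kakutani–Rokhlin partition, the compression of $a$ to the remaining levels lies in a finite dimensional algebra, where the problem is easy. But we are left with a problem of the same kind on the deleted levels, and repeating the procedure need never end.

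The way out is the following observation. Let $Z$ be any module and let $c$ be any endomorphism of $Z$. The matrix
$$\begin{pmatrix}c&c-1\\1&1\end{pmatrix}$$
is invertible. Thus $Z\oplus Z$ is the direct sum of a submodule of $cZ\oplus Z$ and a submodule of $(1-c)Z\oplus Z$. In other words, any exchange problem may be solved if we have a spare summand of the same size which lies in *both* of the given submodules.

Now $M\cap N$ contains $a-a^2$. Unless $a$ is already idempotent, this provides a nonzero spare summand. It may be small, but it is chosen first, and the deleted levels may then be made smaller still.

## 3. Ample groupoids and their algebras.

Fix a field $k$. All groupoids will be Hausdorff and ample, with source and range maps $d$ and $r$. The Steinberg algebra $A_k(G)$ consists of the compactly supported locally constant functions $G\to k$, under convolution. Modules are right modules.

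**Until the end of section (8), $G$ will have a compact unit space $X$, and we will write $A=A_k(G)$.**

If $U\subseteq X$ is open and invariant, then $I_U=A_k(G|_U)$ is an ideal of $A$, and restriction of functions identifies $A/I_U$ with $A_k(G|_{X\setminus U})$.

To deal with matrices, consider the product $\tilde G$ of $G$ with the pair groupoid $\mathbb N\times\mathbb N$. Given a compact open set $Y=\bigsqcup_iY_i\times\{i\}\subseteq X\times\mathbb N$, we put
$$G_Y=\tilde G|_Y,\qquad P_Y=\bigoplus_i1_{Y_i}A.$$
Then $P_Y$ is a finitely generated projective module with endomorphism ring $A_k(G_Y)$.

We write $W\precsim V$ if some compact open bisection of $\tilde G$ has source $W$ and range contained in $V$. In this case $P_W$ is isomorphic to a direct summand of $P_V$. A disjoint union of $n$ copies of $V$ is denoted $nV$.

**3.1. Definition.** We say that $G$ is *amenable* if, for every compact $K\subseteq G$ and every $\delta>0$, there is a compactly supported locally constant function $f:G\to[0,1]$ such that

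(i) $\sum_{r(\gamma)=x}f(\gamma)=1$, for every $x\in X$,

(ii) $\sum_{r(\gamma)=d(\kappa)}|f(\kappa\gamma)-f(\gamma)|<\delta$, for every $\kappa\in K$.

This is the usual topological amenability [1], since continuous functions may be approximated by locally constant ones and then normalized.

For compact open $Y$, let $\mathcal M(Y)$ be the set of Radon probability measures $\mu$ on $Y$ such that $\mu(d(B))=\mu(r(B))$ for every compact open bisection $B\subseteq G_Y$. It is weak\* compact and possibly empty. Splitting supports into bisections, one gets
$$\int\sum_{d(\gamma)=z}g(\gamma)\,d\mu(z)=\int\sum_{r(\gamma)=x}g(\gamma)\,d\mu(x)\tag{3.2}$$
for $\mu\in\mathcal M(Y)$ and every bounded, compactly supported Borel function $g$ on $G_Y$.

Given a compact set $K\subseteq G$, consider the closed set
$$\operatorname{Fix}(K)=\{d(\gamma):\gamma\in K,\ r(\gamma)=d(\gamma)\}.$$

**3.3. Definition.** We say that $G$ is

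(i) *effective* if the interior of its isotropy is $X$,

(ii) *strongly effective* if $G|_F$ is effective for every closed invariant $F\subseteq X$,

(iii) *measurably free* if $\mu(Y\cap\operatorname{Fix}(K))=0$ for every compact open $Y\subseteq X$, every $\mu\in\mathcal M(Y)$, and every compact $K\subseteq G\setminus X$.

These notions make sense without compactness of $X$, and principal groupoids satisfy all of them.

Amenability passes to $G|_F$, for closed invariant $F$, and to every $G_Y$ [1]. The same holds for measurable freeness. Indeed, an invariant measure on a clopen subset of $F$ is also invariant on any clopen subset of $X$ having that intersection with $F$. Likewise, an invariant measure on $Y$ restricts to an invariant measure on each $Y_i$.

The following is the standard argument behind the Cuntz–Krieger uniqueness theorem.

**3.4. Lemma.** *If $G$ is effective and $0\ne b\in A$, there are $x,y\in A$ and a nonempty clopen set $V\subseteq X$ such that $xby=1_V$.*

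*Proof.* Multiplying $b$ by a scalar and by the characteristic function of a bisection, we may assume that $b=1$ on a nonempty clopen set $V\subseteq X$. The part of its support outside $X$ is a finite union of compact open bisections.

If one of these, say $B$, meets $G|_V$, then by effectiveness $B\cap G|_V$ contains an arrow $\gamma$ with $r(\gamma)\neq d(\gamma)$. Replacing $V$ by a small clopen neighborhood of $d(\gamma)$, we get $B\cap G|_V=\varnothing$. After finitely many such steps, $1_Vb1_V=1_V$. $\square$

## 4. Orientations of clopen graphs.

**From now until the end of section (8), $G$ is assumed to be amenable.**

**4.1. Definition.** A *clopen graph* consists of

(i) a compact open set $V\subseteq X\times\mathbb N$ of *vertices*,

(ii) a compact Hausdorff space $D$ of *darts*, with a local homeomorphism $o:D\to V$ and a continuous involution $e\mapsto\bar e$ without fixed points,

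(iii) a continuous *labelling* $\lambda:D\to G_V$, such that $r(\lambda(e))=o(e)$ and $\lambda(\bar e)=\lambda(e)^{-1}$.

We think of $e$ as going from $o(e)$ to $t(e):=o(\bar e)$, and of $\{e,\bar e\}$ as an edge. Loops and multiple edges are allowed. The *degree* $\deg(v)=|o^{-1}(v)|$ is locally constant, hence bounded.

A *reduced walk* is a sequence $w=e_1\cdots e_\ell$ with $t(e_i)=o(e_{i+1})$ and $e_{i+1}\ne\bar e_i$. Its label is $\lambda(w)=\lambda(e_1)\cdots\lambda(e_\ell)$.

A *partial orientation* is a clopen set $O\subseteq D$ with $O\cap\bar O=\varnothing$. It is an *orientation* if moreover $O\cup\bar O=D$. Since $D$ is compact and totally disconnected, every partial orientation extends to an orientation. The *out-degree* of $v$ is $|O\cap o^{-1}(v)|$.

We will often choose one among finitely many options at each point of a clopen set, the available options being locally constant. Such choices can, and always will, be made continuously.

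The next result depends on amenability in an essential way; compare [20].

**4.2. Proposition.** *Every clopen graph has a partial orientation in which each vertex of degree at least $3$ has positive out-degree.*

*Proof.* Apply (3.1) to $G_V$, with $K=\lambda(D)$ and $\delta=1/6$, to obtain $f$. Let $m$ bound the number of arrows in the support of $f$ having a given source.

Let $N$ be the set of vertices visited by some reduced walk of length between $1$ and $m$ whose label is a unit. Such a walk is necessarily closed. Since the unit space is clopen in $G_V$, the set $N$ is clopen.

*Step 1: the graph induced on $N$.* Working in this graph only, we will find a partial orientation with all out-degrees equal to $1$. We use augmenting paths, in the manner of [14].

Suppose that $O$ has all out-degrees at most $1$. A *sink* is a vertex of out-degree $0$. Its *basin* consists of the vertices from which $O$ leads to it, and the *depth* of such a vertex is the number of steps required. Basins are pairwise disjoint trees. Call a dart *free* if it is not in $O\cup\bar O$. Call a sink *active* if a free dart starts in its basin at depth at most $m$.

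Fix an auxiliary orientation $O_0$, begin with $O=\varnothing$, and repeat the following round. Each active sink selects a free dart starting in its basin at depth at most $m$. If both $e$ and $\bar e$ are selected, we discard the one outside $O_0$. For each remaining selected dart $e$, we reverse the path from $o(e)$ to its sink and add $e$ to $O$.

The result is again a partial orientation with out-degrees at most $1$. The successful sinks cease to be sinks, and no new sinks or free darts appear. The basin of every other sink retains its vertices, at the same depths. New vertices can only join it through a previously free edge, so inactive sinks stay inactive.

If the dart $e$ selected by a sink is discarded, then $\bar e$ is added to $O$, and the basin of that sink gains the vertex $t(e)$ at depth at most $m+1$. Since degrees are bounded, no active sinks remain after a bounded number of rounds.

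Suppose that a sink $v$ still remains. Every edge meeting its basin at depth at most $m$ is oriented, and is therefore an edge of that tree. But $v$ lies on a closed reduced walk in $N$ of length between $1$ and $m$. This walk would have to lie in the tree, which is impossible. So there are no sinks.

*Step 2: the graph induced on $V'=V\setminus N$.* For $v\in V'$, let
$$\Omega_v=\{(\gamma,s):r(\gamma)=v,\ 0<s<f(\gamma)\}.$$
This is a probability space under counting measure times Lebesgue measure.

Given $\omega=(\gamma,s)\in\Omega_v$, let $T_\omega$ be the set of reduced walks $w$ in $V'$ starting at $v$, including the empty walk, such that
$$f(\lambda(w')^{-1}\gamma)>s\quad\text{for every initial segment }w'\text{ of }w.$$
All of these walks have length less than $m$. Otherwise two of the first $m+1$ arrows $\lambda(w')^{-1}\gamma$ would coincide, and the walk would visit $N$. Thus $T_\omega$ is finite.

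For a dart $e$ of the induced graph with $o(e)=v$, let $T_\omega(e)$ consist of the walks in $T_\omega$ beginning with $e$, and put
$$p(e)=\operatorname{Prob}\big\{\omega\in\Omega_v:\ 0<|T_\omega(e)|<\tfrac12|T_\omega|\big\}.$$
This function is locally constant, as it is determined by the values of $f$ along walks of bounded length.

The map $(\gamma,s)\mapsto(\lambda(e)^{-1}\gamma,s)$ is a measure preserving bijection $\omega\mapsto\omega'$ from
$$\{\omega\in\Omega_v:T_\omega(e)\ne\varnothing\}\quad\text{onto}\quad\{\omega'\in\Omega_{t(e)}:T_{\omega'}(\bar e)\ne\varnothing\}.$$
Moving the starting point of the walks across $e$ gives
$$|T_{\omega'}|=|T_\omega|,\qquad |T_{\omega'}(\bar e)|=|T_\omega|-|T_\omega(e)|.$$
Hence $p(e)+p(\bar e)\leq1$, so the darts with $p(e)>1/2$ form a partial orientation.

Suppose that $v$ has at least three darts in the induced graph. Since $\sum_e|T_\omega(e)|=|T_\omega|-1$, the events $|T_\omega(e)|\geq\frac12|T_\omega|$ are pairwise disjoint. So for some $e$ this event has probability at most $1/3$. The event $T_\omega(e)=\varnothing$ has probability less than $1/6$ by (3.1.ii). Therefore $p(e)>1/2$.

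To finish, take the union of the partial orientations from the two steps and add all darts going from $V'$ to $N$. $\square$

The argument below is the path contraction method of [15], which builds on [16].

**4.3. Proposition.** *Every clopen graph has an orientation in which each vertex $v$ has out-degree at least $(\deg(v)-5)/2$.*

*Proof.* We use induction on the largest degree. There is nothing to prove if it is at most $5$.

Split each vertex of degree at least $6$ into two vertices of degree at least $3$. The new vertices are placed in unused levels of $X\times\mathbb N$, and the labels are adjusted by the arrows which change levels. Applying (4.2) and undoing the splitting, we get a partial orientation consisting of exactly two darts $e_1(v),e_2(v)$ at each vertex $v$ of degree at least $6$.

Form a new graph by deleting these darts and declaring $\bar e_1(v)$ and $\bar e_2(v)$ to be each other's reverse. Their labels are now $\lambda(\bar e_1(v))\lambda(e_2(v))$ and its inverse. All degrees which were at least $6$ drop by $2$, and the others are unchanged.

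Orient the new graph by induction. If $\bar e_1(v)$ is in this orientation add $e_2(v)$, and otherwise add $e_1(v)$. The result is an orientation of the original graph, in which every vertex that lost two darts has gained one outgoing dart. $\square$

## 5. Comparison of compact open sets.

In this section $V$, $W$ and $Y$ denote compact open subsets of $X\times\mathbb N$.

**5.1. Lemma.** *If $(2n+5)W\precsim2V$, then $nW\precsim V$.*

*Proof.* Put $E=W\times\{1,\dots,2n+5\}$. The hypothesis gives a continuous map $\beta:E\to\tilde G$, with $d(\beta(w,i))=w$, such that $r\circ\beta$ is a local homeomorphism into $V$ whose fibers have at most two points.

Let $D\subseteq E$ be the union of the fibers with two points. It is clopen. We make it the set of darts of a clopen graph on $W$ by letting $\bar e$ be the other point in the fiber of $e$, and setting
$$o(w,i)=w,\qquad \lambda(e)=\beta(e)^{-1}\beta(\bar e).$$

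Let $O$ be an orientation as in (4.3). Then $r\circ\beta$ is injective on $O\cup(E\setminus D)$. The number of points of this set over any $w\in W$ is at least
$$\frac{\deg(w)-5}{2}+2n+5-\deg(w)\geq n.$$
Choosing the first $n$ of them gives $nW\precsim V$. $\square$

**5.2. Proposition.** *Let $V,W\subseteq Y$, and assume that $Y\precsim mV$ for some $m$. If $12\,\mu(W)<\mu(V)$ for every $\mu\in\mathcal M(Y)$, then $W\precsim V$.*

*Proof.* We use the following fact [23: Proposition 2.1] about a commutative monoid with its algebraic preorder. If $x\leq my$ for some $m$, and $\phi(x)<1$ for every additive map $\phi$ into $[0,\infty]$ with $\phi(y)=1$, then $(n+1)x\leq ny$ for some $n\geq1$.

Apply it to the type semigroup of $G$, that is, the monoid of compact open subsets of $X\times\mathbb N$ modulo equivalence by bisections. An additive map with $\phi[V]=1$ is finite on $Y$, so it defines a positive multiple of a measure in $\mathcal M(Y)$. Hence $\phi(12[W])<1$, and we deduce that $12nW\precsim nV$ for some $n\geq 1$.

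Put $n_j=6\cdot2^j-5$, so that $n_0=1$ and $n_{j+1}=2n_j+5$. Choosing $j$ with $n\leq2^j<2n$, we have
$$n_jW\precsim12nW\precsim nV\precsim2^jV.$$
Now apply (5.1) $j$ times. $\square$

## 6. Cutting a groupoid into finite pieces.

We now obtain a substitute for Kakutani–Rokhlin partitions. The point is that a single exceptional set must be small for all invariant measures at once.

**6.1. Proposition.** *Suppose that $G$ is measurably free. Let $Y\subseteq X\times\mathbb N$ be compact open, let $c\in A_k(G_Y)$, and let $\varepsilon>0$. Then there is a clopen set $W\subseteq Y$ such that*

(i) *$\mu(W)<\varepsilon$ for every $\mu\in\mathcal M(Y)$,*

(ii) *$1_{Y\setminus W}\,c\,1_{Y\setminus W}$ is algebraic over $k$.*

*Proof.* We work in $G_Y$. Let $K=K^{-1}$ be a compact open set containing $Y$ and the support of $c$. Let $\Delta$ bound the number of arrows in $K$ with a given source. Choose $\eta,\delta>0$ such that
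$$\eta+\delta+\Delta\delta/\eta<\varepsilon.$$
Take $f$ as in (3.1), with support $L$. Write $L_z=L\cap d^{-1}(z)$, let $m$ bound $|L_z|$, and put $E=KL$.

The closed set $\operatorname{Fix}(E^{-1}E\setminus Y)$ is null for every $\mu\in\mathcal M(Y)$. By regularity and the compactness of $\mathcal M(Y)$, it has a clopen neighborhood $\Phi$ such that $\mu(\Phi)<\delta/m$ for all such $\mu$.

For $z\notin\Phi$, the range map is injective on $E\cap d^{-1}(z)$. We may therefore partition $Y\setminus\Phi$ into clopen sets $Z_1,\dots,Z_n$ such that
$$r\text{ is injective on }E\cap d^{-1}(Z_i),\qquad i=1,\dots,n.\tag{6.1.1}$$

We next define clopen sets $Y=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_n$. Once $Y_i$ is defined, we write, for finite $S\subseteq Y_i$,
$$\partial_iS=\big|\{\kappa\in K:d(\kappa)\in S,\ r(\kappa)\in Y_i\setminus S\}\big|.$$
Given $Y_{i-1}$, choose continuously in $z\in Z_i$ a subset $S_z$ of $r(L_z)\cap Y_{i-1}$ which maximizes
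$$\eta|S|-\partial_{i-1}S.$$
Put $T_i=\bigcup_{z\in Z_i}S_z$ and $Y_i=Y_{i-1}\setminus T_i$. By (6.1.1) this union is disjoint, and no arrow of $K$ joins $r(L_z)$ to $r(L_{z'})$ for distinct $z,z'\in Z_i$.

Let $B$ be the set of points which, for some $i$, lie in $T_i$ and are joined to $Y_i$ by an arrow of $K$. We will show that
$$W=B\cup Y_n$$
has the required properties.

Comparing $S_z$ with the empty set gives $\partial_{i-1}S_z\leq\eta|S_z|$. Integrating over $Z_i$, we get $\mu(B\cap T_i)\leq\eta\,\mu(T_i)$. Hence $\mu(B)\leq\eta$.

To estimate $\mu(Y_n)$, fix $z\in Z_i$. For any $S\subseteq r(L_z)\cap Y_i$ we have
$$\partial_{i-1}(S_z\cup S)\leq\partial_{i-1}S_z+\partial_iS,$$
so the choice of $S_z$ forces $\eta|S|\leq\partial_iS$. Apply this to
$$S=\{r(\gamma):\gamma\in L_z,\ f(\gamma)>s\}\cap Y_i.$$
Here $\partial_iS$ is at most the number of composable pairs $(\kappa,\gamma)\in K\times L_z$ with $f(\kappa\gamma)\leq s<f(\gamma)$. Integrating over $s>0$ and using $Y_n\subseteq Y_i$, we obtain
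$$\eta\sum_{\gamma\in L_z,\ r(\gamma)\in Y_n}f(\gamma)\ \leq\ \sum_{\gamma\in L_z}\ \sum_{\kappa\in K,\ d(\kappa)=r(\gamma)}|f(\kappa\gamma)-f(\gamma)|.$$
For $z\in\Phi$, the sum on the left is at most $m$. Therefore (3.1) and (3.2) give
$$\mu(Y_n)=\int\sum_{\gamma\in L_z,\ r(\gamma)\in Y_n}f(\gamma)\,d\mu(z)\ \leq\ m\,\mu(\Phi)+\Delta\delta/\eta.$$
This proves (i).

Finally, let $\kappa\in K$ have both ends outside $W$. By the definition of $B$, they lie in the same $T_i$. Write $d(\kappa)=r(\gamma)$ and $r(\kappa)=r(\gamma')$, with $\gamma,\gamma'\in L\cap d^{-1}(Z_i)$. Then $\kappa\gamma=\gamma'$ by (6.1.1). So the element in (ii) is supported in
$$\bigsqcup_i\big\{\gamma'\gamma^{-1}:\ \gamma,\gamma'\in L,\ d(\gamma)=d(\gamma')\in Z_i,\ r(\gamma),r(\gamma')\in T_i\big\}.$$
This is a compact open subgroupoid. It is isomorphic to a finite disjoint union of products of a compact totally disconnected space $Z$ with a finite pair groupoid. Its algebra is a finite product of algebras $M_l(C(Z,k))$, and hence is locally finite dimensional. $\square$

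## 7. The exchange property.

We begin with the usual passage from suitable elements to exchanges of direct summands [22], in the form we need.

**7.1. Lemma.** *Let $Q=Q_1\oplus Q_2$ be an $A$-module, with projections $\pi_1,\pi_2$, and let $\rho:Q\to Z$ be a retraction onto a submodule. If $c=\rho\pi_1|_Z$ is algebraic over $k$, there are submodules $Q_i'\subseteq Q_i$ such that*
$$Q=Z\oplus Q_1'\oplus Q_2'.$$

*Proof.* There is an idempotent polynomial $g$ in $c$ such that $c$ is invertible on $gZ$ and nilpotent on $(1-g)Z$. Taking inverses on these two summands, define $\phi:Q\to Z$ by
$$\phi=c^{-1}g\rho\pi_1+(1-c)^{-1}(1-g)\rho\pi_2.$$
Then $\phi$ is the identity on $Z$, so $Q=Z\oplus\ker\phi$. Since $\phi$ maps $Q_1$ into $gZ$ and $Q_2$ into $(1-g)Z$, we may take $Q_i'=Q_i\cap\ker\phi$. $\square$

We are now ready for our main result.

**7.2. Theorem.** *Let $G$ be an amenable Hausdorff ample groupoid with compact unit space, which is strongly effective and measurably free. For any field $k$ the following are equivalent:*

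(i) *$A_k(G)$ is an exchange ring,*

(ii) *the map $K_0(A_k(G))\to K_0(A_k(G|_F))$ is onto for every closed invariant set $F$.*

*Proof.* Matrix rings over exchange rings are exchange rings, and their idempotents lift modulo every ideal [22]. So (i) implies (ii).

Assume (ii), and suppose that some $a\in A$ is not suitable. Suitability is expressed by finitely many equations. Zorn's Lemma therefore gives an open invariant set which is maximal among those modulo whose ideal $a$ is not suitable. Our hypotheses pass to its complement, so we may assume that
$$a\text{ is suitable modulo }I_U\text{ for every nonempty open invariant set }U.\tag{7.2.1}$$
Put $M=aA$ and $N=(1-a)A$. We will reach a contradiction by writing $A$ as the direct sum of a submodule of $M$ and a submodule of $N$.

*Step 1: the spare summand.* Since $a$ is not idempotent, $b=a-a^2$ is nonzero. By (3.4), $xby=1_V$ for some $x,y\in A$ and some nonempty clopen $V\subseteq X$. The element $by1_Vx$ is an idempotent equivalent to $1_V$. It generates a right ideal $P$ with
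$$A=P\oplus C,\qquad P\cong1_VA,\qquad P\subseteq M\cap N.\tag{7.2.2}$$
Let $U$ be the union of the orbits meeting $V$, and put $I=I_U$.

*Step 2: a solution with an error in $I$.* By (7.2.1) there are $v,w\in A$ such that $av$ is idempotent modulo $I$ and
$$1-av\equiv(1-a)w\pmod I.$$
We claim that, for some $l$ and $l'$, the matrix
$$D=\operatorname{diag}(av,1_l,0_{l'})$$
is congruent modulo $I$ to an idempotent matrix $e$ over $A$.

Indeed, by (ii), for large $l$ the image of $\operatorname{diag}(av,1_l)$ is equivalent to the image of an idempotent matrix over $A$. After adding zeros, the two are conjugate by an invertible matrix of the form $\operatorname{diag}(g,g^{-1})$. This is a product of elementary matrices, so it lifts to an invertible matrix over $A$. The claim follows.

Choose a compact open set $Y_0\subseteq U$ such that all entries of $e-D$ lie in $1_{Y_0}A1_{Y_0}$. Then $\operatorname{diag}(1,1_{Y_0},\dots,1_{Y_0})$ commutes with $D$ and with $e-D$, hence with $e$. Thus $e$ acts as an idempotent on
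$$Q_0=A\oplus Z_0,\qquad\text{where }Z_0=(1_{Y_0}A)^{l+l'}.$$
Let $\pi:Q_0\to A$ be the first projection, and define
$$h_0=av\,\pi e+(1-a)w\,\pi(1-e):Q_0\longrightarrow A.$$
On the summand $A$, this map is left multiplication by $1+z$ for some $z\in I$.

Choose a compact open set $Y_1\subseteq U$ with $1_{Y_1}z=z$, and put
$$Z_1=1_{Y_1}A,\qquad Q_1=eQ_0\oplus Z_1,\qquad Q_2=(1-e)Q_0\oplus Z_1.$$
On $Q=Q_1\oplus Q_2=A\oplus Z_0\oplus Z_1\oplus Z_1$, define
$$h(\xi,\zeta_0,\zeta_1,\zeta_2)=h_0(\xi,\zeta_0)+a\zeta_1+(1-a)\zeta_2.$$
Then
$$h(Q_1)\subseteq M,\qquad h(Q_2)\subseteq N.\tag{7.2.3}$$
The map $\xi\mapsto(\xi,0,-z\xi,-z\xi)$ is a section of $h$, and its range is complementary to $Z_0\oplus Z_1\oplus Z_1$. Consequently $h$ is onto and
$$\ker h\cong Z_0\oplus Z_1\oplus Z_1.$$

*Step 3: making the error small.* Let $h':Q\to C$ be $h$ followed by the projection along $P$. Its kernel is a direct summand of $Q$ isomorphic to $\ker h\oplus P$. We may thus identify this kernel with $P_Y$, where $Y\subseteq U\times\mathbb N$ is a disjoint union of copies of $Y_0$ and $Y_1$, together with one copy of $V$.

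Every orbit of $G_Y$ meets this copy of $V$. By compactness, $Y\precsim mV$ for some $m$. In particular $\mu(V)\geq1/m$ for all $\mu\in\mathcal M(Y)$.

Let $\rho:Q\to P_Y$ be a retraction, let $\pi_1$ be the projection onto $Q_1$, and apply (6.1) to
$$c=\rho\pi_1|_{P_Y}\in A_k(G_Y),\qquad \varepsilon=\frac1{12m}.$$
The resulting set $W$ satisfies $W\precsim V$ by (5.2). Moreover, (7.1) applies to $P_{Y\setminus W}$ with the retraction $1_{Y\setminus W}\rho$. It gives
$$Q=P_{Y\setminus W}\oplus Q',\qquad Q'=Q_1'\oplus Q_2',\qquad Q_i'\subseteq Q_i.$$
The restriction of $h'$ to $Q'$ is still onto $C$, and its kernel is isomorphic to $P_Y/P_{Y\setminus W}\cong P_W$. Since $C$ is projective, there is a map $\psi:Q'\to P_W$ such that
$$(h',\psi):Q'\longrightarrow C\oplus P_W$$
is an isomorphism.

*Step 4: absorbing the error.* Since $W\precsim V$, we may write $P=j(P_W)\oplus P'$, with $j$ injective. Then
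$$\Theta=h'+j\psi$$
is an isomorphism from $Q'$ onto $C\oplus j(P_W)$. Therefore
$$A=\big(\Theta(Q_1')\oplus P'\big)\oplus\Theta(Q_2').$$
On $Q'$, the difference $\Theta-h$ takes values in $P$. By (7.2.2) and (7.2.3), the first summand above lies in $M$ and the second lies in $N$. So $a$ is suitable, a contradiction. $\square$

## 8. Necessity of the dynamical conditions.

Some condition on the isotropy is needed, since $k[\mathbb Z]$ is not an exchange ring. On the other hand, finite isotropy groups may be harmless. We will thus prove a converse for the following class.

**8.1. Definition.** We say that the isotropy of $G$ is *detected by cocycles* if, for every $\gamma\notin X$ with $r(\gamma)=d(\gamma)$, there is a continuous homomorphism $\sigma:G\to\mathbb Z$ such that $\sigma(\gamma)\ne0$.

**8.2. Theorem.** *Let $G$ be an amenable Hausdorff ample groupoid with compact unit space, whose isotropy is detected by cocycles. Then $A_k(G)$ is an exchange ring if and only if $G$ is strongly effective, is measurably free, and satisfies (7.2.ii).*

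*Proof.* In view of (7.2), it suffices to deduce the first two conditions from the exchange property. Recall that this property passes to quotients and corners [22].

We start with a computation common to both. Let $H$ be the restriction of $G$ to a relatively clopen subset $V$ of a closed invariant set. Let $B\subseteq H$ be a compact open bisection on which a cocycle $\sigma$ takes a constant value $n\ne0$. Put $u=1_B$ and $a=u^2-u$. Since $A_k(H)$ is an exchange ring, it contains an idempotent $e$ with
$$e\in aA_k(H),\qquad 1-e\in(1-a)A_k(H).$$

Each orbit of $H$ gives a representation $\pi$ of $A_k(H)$ on the free $k[t,t^{-1}]$-module with that orbit as basis:
$$\pi(g)\delta_y=\sum_{d(\gamma)=y}g(\gamma)\,t^{\sigma(\gamma)}\delta_{r(\gamma)}.$$
If $y\in\operatorname{Fix}(B)$, the $y$-th row of $\pi(a)$ is $t^{2n}-t^n$ times the $y$-th row of the identity. Choose a nonzero $\tau$ in an algebraic closure of $k$ with $\tau^{2n}-\tau^n=1$. For the rows indexed by $\operatorname{Fix}(B)$ we then have that
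$$\text{those of }\pi(e)\text{ vanish at }t=1,\quad\text{and those of }\pi(1-e)\text{ vanish at }t=\tau.\tag{8.2.1}$$

Suppose first that $G$ is not strongly effective. We may then choose the data above with $\operatorname{Fix}(B)=V\neq\varnothing$. All entries of the idempotent $\pi(e)$ are divisible by $t-1$, hence by all of its powers. So $\pi(e)=0$, contradicting the second half of (8.2.1).

Suppose next that $G$ is not measurably free. A compact set of non-unit isotropy arrows is covered by finitely many bisections, on each of which some cocycle is a nonzero constant. So for one such bisection $B$, the set $\operatorname{Fix}(B)$ has positive measure for some invariant measure on a compact open set. Restricting to a small clopen neighborhood $V$ of its fixed points in that set, and normalizing, we obtain data as above and $\mu\in\mathcal M(V)$ with
$$\mu(V\setminus\operatorname{Fix}(B))<1/4.$$

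Let $K\subseteq H$ be a compact open set containing $V$ and the support of $e$, with at most $\Delta$ arrows having any given source. For a finite subset $S$ of an orbit, let $\partial S$ be the number of arrows of $K$ with source in $S$ and range outside $S$. Let $E$ be the compression of $\pi(e)$ to $S$.

At most $\partial S$ columns of $E-E^2$ are nonzero. Computing ranks over $k(t)$ and using (8.2.1), we get
$$2|S\cap\operatorname{Fix}(B)|\leq\operatorname{rk}E+\operatorname{rk}(1-E)=|S|+\operatorname{rk}(E-E^2)\leq|S|+\partial S.$$
Equivalently,
$$|S|\leq2|S\setminus\operatorname{Fix}(B)|+\partial S.\tag{8.2.2}$$

Take $f$ as in (3.1) for $H$, with $\delta=1/(2\Delta)$. For $z\in V$, put
$$F_z(y)=\sum_{d(\gamma)=z,\ r(\gamma)=y}f(\gamma).$$
Apply (8.2.2) to $S=\{y:F_z(y)>s\}$, and integrate over $s>0$ and over $z$. By (3.1) and (3.2), the result is
$$1\leq2\,\mu(V\setminus\operatorname{Fix}(B))+\Delta\delta<1,$$
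a contradiction. $\square$

## 9. Crossed products and higher rank graphs.

For a minimal groupoid, condition (7.2.ii) holds trivially. We therefore have:

**9.1. Corollary.** *Let $G$ be a minimal, effective, measurably free, amenable Hausdorff ample groupoid with compact unit space. Then $A_k(G)$ is an exchange ring for every field $k$. In particular, $C(X,k)\rtimes\Gamma$ is an exchange ring for every free minimal action of an amenable group $\Gamma$ on a compact totally disconnected Hausdorff space $X$.*

This applies to the algebras of infinite minimal subshifts studied by Nekrashevych [21]. Sturmian subshifts thus give finitely generated simple exchange algebras of quadratic growth which are neither algebraic nor regular.

To treat non-minimal systems we use two results on the non-connective $K$-theory of an additive category $\mathcal A$. Given an action of a group $\Gamma$ on $\mathcal A$, we write $\mathcal A*\Gamma$ for the crossed product category.

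(a) If $\Gamma$ is virtually solvable, the Farrell–Jones assembly map
$$H^\Gamma_n(E_{\mathcal{VC}}\Gamma;\mathbf K_{\mathcal A})\longrightarrow K_n(\mathcal A*\Gamma)$$
for the family of virtually cyclic subgroups is an isomorphism for all $n$ [27].

(b) Suppose that the Laurent polynomial category $\mathcal A[\mathbb Z^m]$ is regular coherent for every $m\geq0$. Then $K_n(\mathcal A)=0$ for $n<0$. Moreover, for any action of $\mathbb Z$ the twisted Nil groups vanish, so that there are exact sequences [7]
$$K_n(\mathcal A)\longrightarrow K_n(\mathcal A*\mathbb Z)\longrightarrow K_{n-1}(\mathcal A),\qquad n\in\mathbb Z.$$

Call an algebra *locally semisimple* if it is a directed union of finite dimensional semisimple subalgebras.

**9.2. Proposition.** *Let $R$ be a unital $k$-algebra graded by a torsion-free virtually solvable group $\Gamma$. Suppose that the algebra of degree preserving endomorphisms of every finitely generated graded free $R$-module is locally semisimple. Then $K_0(R)\to K_0(R/I)$ is onto for every graded ideal $I$.*

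*Proof.* Let $\mathcal A$ be the category of finitely generated graded free $R/I$-modules, with degree preserving maps. Its endomorphism algebras are quotients of those in the statement, so they are locally semisimple. The group $\Gamma$ acts on $\mathcal A$ by shifting degrees, and $\mathcal A*\Gamma$ is equivalent to the category of finitely generated free $R/I$-modules.

A morphism of $\mathcal A[\mathbb Z^m]$ is defined over $B[\mathbb Z^m]$, for some finite dimensional semisimple subalgebra $B$ of an endomorphism algebra in $\mathcal A$. The ring $B[\mathbb Z^m]$ is Noetherian and has finite global dimension. Since all $B$-modules are flat, finite projective resolutions over $B[\mathbb Z^m]$ remain exact over $\mathcal A[\mathbb Z^m]$. Thus the latter is regular coherent.

Every virtually cyclic subgroup $C\leq\Gamma$ is trivial or infinite cyclic. By (b), $K_n(\mathcal A*C)=0$ for $n<0$, and $K_0(\mathcal A)\to K_0(\mathcal A*C)$ is onto. By (a) and the equivariant Atiyah–Hirzebruch spectral sequence [19], $K_0(R/I)$ is generated by the images of the groups $K_0(\mathcal A*C)$. It is therefore generated by the image of $K_0(\mathcal A)$, that is, by classes of degree preserving idempotents.

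Each of these lifts to $R$, because idempotents lift along quotient maps of locally semisimple algebras. $\square$

**9.3. Corollary.** *Let a torsion-free virtually solvable group $\Gamma$ act on a compact totally disconnected Hausdorff space $X$, and let $k$ be a field. If the action is free, then $C(X,k)\rtimes\Gamma$ is an exchange ring. For $\Gamma=\mathbb Z^n$, the converse also holds.*

*Proof.* The endomorphism algebras in (9.2) are matrix algebras over $C(X,k)$, and the ideals $I_U$ are graded. So (7.2.ii) holds. The transformation groupoid of a free action of $\Gamma$ is amenable and principal, so (7.2) applies.

For $\Gamma=\mathbb Z^n$, the coordinate cocycles detect the isotropy. An element fixing a point fixes its entire orbit closure. Hence a non-free action is not strongly effective, and (8.2) applies. $\square$

Finally, let $\Lambda$ be a row-finite graph of rank $n$ without sources. Its path groupoid $G_\Lambda$ is Hausdorff, ample and amenable [18], and its Steinberg algebra is the Kumjian–Pask algebra $KP_k(\Lambda)$ [11]. This algebra may be non-unital. Since it has local units, it is an exchange ring in the sense of [2] precisely when all of its corners $A_k(G_\Lambda|_Y)$, for $Y$ compact open, are exchange rings.

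**9.4. Theorem.** *Let $\Lambda$ be a row-finite higher rank graph without sources, and let $k$ be a field. Then $KP_k(\Lambda)$ is an exchange ring if and only if $G_\Lambda$ is strongly effective and measurably free. In particular, this does not depend on $k$.*

*Proof.* Each of the two conditions holds for $G_\Lambda$ if and only if it holds for all restrictions to compact open sets. The canonical cocycle into $\mathbb Z^n$ is injective on isotropy groups, so its coordinates detect the isotropy. By (8.2), it remains to verify (7.2.ii) for each corner, and for this we check the hypothesis of (9.2).

Write $s_\alpha$ and $s_\alpha^*$ for the standard generators, and $|\alpha|\in\mathbb N^n$ for the degree of a path. Given $g_1,\dots,g_l\in\mathbb Z^n$, the degree zero part of the correspondingly shifted matrix algebra over $KP_k(\Lambda)$ is spanned by the elements
$$s_\alpha s_\beta^*\otimes e_{ij},$$
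where $\alpha$ and $\beta$ have the same source and $|\alpha|+g_i=|\beta|+g_j$.

The elements for which this common value is a fixed $q\in\mathbb Z^n$ form systems of matrix units. Their spans increase with $q$, by the Cuntz–Krieger relations. So this degree zero part is locally semisimple, and the same holds for its corner cut down by $\operatorname{diag}(1_Y,\dots,1_Y)$. These corners are the endomorphism algebras required in (9.2). $\square$
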